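# Brill–Noether pairs on curves as representations of a quiver

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short construction of the moduli spaces of Brill–Noether pairs on a projective curve $X$ of pure dimension. Such a pair, also called a coherent system, is a torsion-free sheaf $E$ with a subspace $\Lambda\subset H^0(E)$. The curve may be singular, reducible or non-reduced, and the algebraically closed ground field may have any characteristic.

The type of a pair is $(r,d,l)=(\operatorname{rk}E,\deg E,\dim\Lambda)$, and its semistability depends on a parameter $\alpha$. We prove the following theorem of King and Newstead [9].

**Theorem 1.** *Let $X$ be a polarised curve, $(r,d,l)$ a type and $\alpha>0$ a rational number. Families of $\alpha$-semistable Brill–Noether pairs of this type have a coarse moduli space $G_\alpha(r,d,l)$. It is a projective scheme, and its closed points correspond bijectively to the S-equivalence classes of such pairs.*

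The definitions are recalled in Sections 2.1 and 2.2, and the theorem is proved in Section 3.

The proof in [9] follows Simpson [15]. It starts from a boundedness theorem and estimates for spaces of sections, embeds a Quot scheme in a Grassmannian, and compares stability conditions as two twists become large in turn. Related constructions appear in [7], [10], [13] and [14].

The closest precedent for our method is the work of Álvarez-Cónsul and King [3] on moduli of sheaves, with its variants [4] and [11]. They replace the Quot scheme by a locally closed subscheme of a space of quiver representations. Boundedness, the Le Potier–Simpson estimates and the two large twists are still needed in [3], and properness is proved separately by Langton's method. The approach through stacks [2] likewise needs separate proofs of boundedness, properness and projectivity; see [1] for vector bundles.

Here we attach to a pair the four vector spaces
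$$\Lambda,\qquad H^0(E(n)),\qquad H^0(E(n+2)),\qquad H^0(E(n+3)),$$
for one explicit $n$, and measure rank by the difference of the last two dimensions. With this choice the stability conditions are compared by two elementary inequalities, Corollary 2.3 and Lemma 2.5. The same arguments show that the semistable pairs are *all* the semistable points of a *closed* determinantal scheme of representations. Projectivity is then automatic. The proof needs no boundedness theorem, Quot scheme, flattening stratification, Harder–Narasimhan filtration, second large twist or valuative criterion.

Our outside tools are Serre duality, cohomology and base change, the splitting of vector bundles on $\mathbf P^1$, and the invariant theory of quiver representations [8], stated in Section 2.6. The use of adjoint functors is taken from [3]. Testing $H^1$ by a map to the dualising sheaf is a classical device, which also occurs in the proof of [9, Theorem 3.3(ii)]. The count in Lemma 2.5 is a form of the base-point-free pencil trick. What appears to be new is the choice of quiver and weight, and the resulting determinantal description in Theorem 3.3.

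Neither $n$ nor the determinantal scheme depends on $\alpha$. Thus all the spaces $G_\alpha(r,d,l)$ of a given type are quotients of a single affine scheme, taken with respect to different characters.

## 2. Definitions and Preliminary Results

Let $k$ be an algebraically closed field. Schemes are of finite type over $k$, points are closed and sheaves are coherent. A sheaf on a curve is *torsion* if its support is finite, and *torsion-free* if it has no non-zero torsion subsheaf. The curve $X$ is a connected projective scheme of pure dimension one, so that $\mathcal O_X$ is torsion-free, and it carries an ample invertible sheaf $\mathcal O_X(1)$. Put $g=h^1(\mathcal O_X)$.

**2.1.** The rank, degree and multiplicity of a sheaf $E$ are defined by
$$\chi(E(j))=(\operatorname{rk}E)\,\chi(\mathcal O_X(j))+\deg E=(\operatorname{mult}E)\,j+\chi(E).$$
Rank and degree are unchanged when $\mathcal O_X(1)$ is replaced by a power. We may therefore assume that $\mathcal O_X(1)$ is generated by its sections and that
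$$H^1(\mathcal O_X(j))=0\qquad\text{for all }j\ge1.$$

Choose sections $x,y$ of $\mathcal O_X(1)$ with no common zero. They define a finite morphism $f:X\to\mathbf P^1$ with $f^*\mathcal O(1)=\mathcal O_X(1)$. The integer $\operatorname{mult}E$ is the generic rank of $f_*E$, and $E$ is torsion-free exactly when $f_*E$ is locally free. In that case $f_*E$ is a sum of $\operatorname{mult}E$ line bundles, which gives two facts about torsion-free sheaves.

**(a)** For all $j$, we have $h^0(E(j+1))-h^0(E(j))\le\operatorname{mult}E$.

**(b)** If $H^1(E(i))=0$, then for all $j>i$ we have $H^1(E(j))=0$, the bundle $f_*E(j)$ is generated by its sections, and
$$H^0(E(j+1))=xH^0(E(j))+yH^0(E(j)).$$

In particular, $f_*\mathcal O_X(2)$ is generated by its sections.

**2.2.** We use the following definitions from [9].

**Definition 2.2.1.** A *pair* $(E,\Lambda)$ is a torsion-free sheaf $E$ with a subspace $\Lambda\subset H^0(E)$. A *subpair* $(F,\Pi)$ is given by $F\subset E$ and $\Pi\subset\Lambda\cap H^0(F)$. The *$\alpha$-slope* of a non-zero pair is
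$$\mu_\alpha(E,\Lambda)=\frac{\deg E+\alpha\dim\Lambda}{\operatorname{rk}E}.$$
The pair is *$\alpha$-semistable* if no non-zero subpair has larger $\alpha$-slope. It is *$\alpha$-stable* if every non-zero subpair other than itself has smaller $\alpha$-slope.

**Definition 2.2.2.** A *family of pairs* over a scheme $T$ is a map $\pi^*\Lambda_T\to E_T$, where $\pi:X\times T\to T$ is the projection, $\Lambda_T$ is locally free on $T$, and $E_T$ is flat over $T$. We require each $E_t$ to be torsion-free and each $\Lambda_t\to H^0(E_t)$ to be injective. Two families are identified if they become isomorphic after one is tensored by an invertible sheaf from $T$.

For any $j$, slopes may equally be compared using
$$\nu_j(E,\Lambda)=\frac{\chi(E(j))+\alpha\dim\Lambda}{\operatorname{mult}E}=\frac{\mu_\alpha(E,\Lambda)+\chi(\mathcal O_X(j))}{\operatorname{mult}\mathcal O_X}.$$

Suppose that $(E,\Lambda)$ is $\alpha$-semistable and $(F,\Pi)$ is a proper non-zero subpair of the same slope. Then $E/F$ is torsion-free and $\Pi=\Lambda\cap H^0(F)$, since otherwise we could enlarge the subpair without changing its rank, and so increase its slope. Hence $(E/F,\Lambda/\Pi)$ is a pair, and both it and $(F,\Pi)$ are $\alpha$-semistable of that slope. By induction on multiplicity, $(E,\Lambda)$ has a *Jordan–Hölder filtration*, whose factors are $\alpha$-stable of the same slope. Two pairs are *S-equivalent* if they have the same factors up to order and isomorphism. Section 3.4 shows in passing that the factors do not depend on the filtration.

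**2.3.** The only estimate we need for spaces of sections comes from duality.

**Lemma 2.3.** *Let $j\ge1$ and let $F$ be a sheaf with $H^1(F(j))\ne0$. Then there is a subsheaf $F'\subset F$ such that*
$$\operatorname{mult}F'<\operatorname{mult}F,\qquad H^0(F')=H^0(F),\qquad h^0(F(j))\le h^0(F'(j))+g.$$

**Proof.** The dualising sheaf $\omega$ satisfies $\operatorname{Hom}(A,\omega)\cong H^1(A)^*$ for every sheaf $A$ ([6], III.7.5). It follows that $\omega$ is torsion-free, that $h^0(\omega)=g$, and that $H^0(\omega(-j))=0$. It also follows that there is a non-zero map $F\to\omega(-j)$. Its kernel has the three properties. ∎

**Corollary 2.3.** *Let $(E,\Lambda)$ be a non-zero $\alpha$-semistable pair and let $j\ge1$. Suppose that $\nu=\nu_j(E,\Lambda)>g$. Then every subpair $(F,\Pi)$ satisfies*
$$h^0(F(j))+\alpha\dim\Pi\le\nu\operatorname{mult}F,$$
*with strict inequality if $H^1(F(j))\neq0$. Moreover, $H^1(E(j))=0$.*

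**Proof.** We use induction on $\operatorname{mult}F$. If $H^1(F(j))=0$, which includes the case $F=0$, the inequality is just semistability. Otherwise Lemma 2.3 gives a subpair $(F',\Pi)$ of smaller multiplicity, and
$$h^0(F(j))+\alpha\dim\Pi\le\nu\operatorname{mult}F'+g<\nu\operatorname{mult}F.$$
For $(F,\Pi)=(E,\Lambda)$ the inequality reads $h^0(E(j))\le\chi(E(j))$, so $H^1(E(j))=0$. ∎

**2.4.** Fix $n\ge2$ and put $(n_0,n_1,n_2,n_3)=(0,n,n+2,n+3)$. Consider the quiver
$$0\ \xrightarrow{\ \ x^n,\ y^n\ \ }\ 1\ \xrightarrow{\ \ \text{a basis of }H^0(\mathcal O_X(2))\ \ }\ 2\ \xrightarrow{\ \ x,\ y\ \ }\ 3,$$
which has one arrow $a$ for each of the sections $s_a$ shown. A *representation* $M$ consists of finite-dimensional vector spaces $M_0,\dots,M_3$ and a linear map $M_a:M_i\to M_{i+1}$ for each arrow $a:i\to i+1$. No relations are imposed. We write
$$\rho(M)=\dim M_3-\dim M_2.$$

A sheaf $E$ gives a representation $\Phi(E)$ with $\Phi(E)_i=H^0(E(n_i))$, in which $a$ acts as multiplication by $s_a$. A pair $(E,\Lambda)$ gives the subrepresentation $\Phi(E,\Lambda)$ in which $H^0(E)$ is replaced by $\Lambda$.

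In the other direction, let $\Psi(M)$ be the cokernel of the map
$$\bigoplus_{a:i\to i+1}M_i\otimes\mathcal O_X(-n_{i+1})\longrightarrow\bigoplus_{i}M_i\otimes\mathcal O_X(-n_i),\qquad v\otimes u\mapsto v\otimes s_au-M_av\otimes u.\tag{1}$$
A map $\Psi(M)\to E$ is then the same thing as a collection of maps $M_i\to H^0(E(n_i))$ commuting with the arrows. That is,
$$\operatorname{Hom}(\Psi(M),E)=\operatorname{Hom}(M,\Phi(E)).$$
In particular there are natural maps $M\to\Phi\Psi(M)$ and $\Psi\Phi(E,\Lambda)\to E$.

**2.5.** The next lemma is the reason for choosing this quiver.

**Lemma 2.5.** *Let $E$ be any sheaf and $N\subset\Phi(E)$ a subrepresentation. Let $F\subset E$ be the subsheaf generated by $N_1$, that is, the image of $N_1\otimes\mathcal O_X(-n)\to E$.*

*(i) We have $N_0\subset H^0(F)$ and $\rho(N)\ge\operatorname{mult}F$.*

*(ii) If $\rho(N)=\operatorname{mult}F$, then $N_2\supset H^0(F(n+2))$ and $N_3=xN_2+yN_2$.*

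*(iii) If $E$ is torsion-free and $N\ne0$, then $\rho(N)\ge1$.*

**Proof.** The image of $N_0$ in $H^0(E/F)$ is killed by $x^n$ and $y^n$, which have no common zero. Hence $N_0\subset H^0(F)$.

Let $W\subset f_*E(n+2)$ be the $\mathcal O_{\mathbf P^1}$-submodule generated by $N_2$. The sheaf $f_*F(n+2)$ is a quotient of $N_1\otimes f_*\mathcal O_X(2)$. It is therefore generated by $H^0(\mathcal O_X(2))\cdot N_1$, which lies in $N_2$. So $f_*F(n+2)\subset W$.

Consider the exact sequence
$$0\to K\to N_2\otimes\mathcal O_{\mathbf P^1}\to W\to0.$$
Since $H^0(K)=0$, we have $K\cong\bigoplus\mathcal O(-c_i)$ with all $c_i\ge1$. Thus $h^0(K(1))\le\operatorname{rank}K$, with equality only if all $c_i=1$. Now $H^0(K(1))$ is the kernel of $(x,y):N_2\oplus N_2\to N_3$, so
$$\dim N_3\ \ge\ 2\dim N_2-h^0(K(1))\ \ge\ 2\dim N_2-\operatorname{rank}K\ =\ \dim N_2+\operatorname{rank}W.$$
Therefore $\rho(N)\ge\operatorname{rank}W\ge\operatorname{mult}F$, which proves (i).

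In case (ii) all these inequalities are equalities. Then $N_3=xN_2+yN_2$ and all $c_i=1$. So $H^1(K)=0$, and $N_2=H^0(W)\supset H^0(F(n+2))$.

Finally, if $E$ is torsion-free and $\rho(N)=0$, then $W=0$. This gives $N_2=N_3=0$ and $F=0$, whence $N_0=N_1=0$. ∎

**Corollary 2.5.** *If $(E,\Lambda)$ is a pair with $H^1(E(n-1))=0$, then $\Psi\Phi(E,\Lambda)\to E$ is an isomorphism. In particular, such a pair is determined up to isomorphism by $\Phi(E,\Lambda)$.*

**Proof.** Put $M=\Phi(E,\Lambda)$ and $E'=\Psi(M)$. The composite $M\to\Phi(E')\to\Phi(E)$ is the inclusion, so we may regard $M$ as a subrepresentation of $\Phi(E')$.

By 2.1(b), the map $E'\to E$ is surjective, $\rho(M)=\operatorname{mult}E$, and $M_2$ and $M_3$ are spanned by the images of $M_1$ along the arrows. Together with Lemma 2.5(i), this last fact shows that the subsheaf of $E'$ generated by $M_1$ contains the images of all the $M_i\otimes\mathcal O_X(-n_i)$. That subsheaf is therefore $E'$, and
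$$\operatorname{mult}E\le\operatorname{mult}E'\le\rho(M)=\operatorname{mult}E.$$
So the kernel $A$ of $E'\to E$ is torsion, and Lemma 2.5(ii) gives $H^0(E'(n+2))=M_2$. This space maps isomorphically to $H^0(E(n+2))$. Hence $H^0(A(n+2))=0$, and $A=0$.

We recover $\Lambda$ as the image of $M_0$ in $H^0(\Psi(M))$. ∎

**2.6.** Let $\theta(M)=\sum\theta_i\dim M_i$, with $\theta_i\in\mathbf Q$. Following [8], a representation $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(N)\ge0$ for every subrepresentation $N$. Equivalently, $\theta(M)=0$ and $\theta\le0$ on every quotient of $M$. A non-zero $\theta$-semistable $M$ is *$\theta$-stable* if $\theta(N)=0$ only for $N=0$ and $N=M$. The $\theta$-semistable representations form an abelian category of finite length, whose simple objects are the $\theta$-stable ones. Two of them are *S-equivalent* if they have the same composition factors.

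Fix a dimension vector $\mathbf v=(v_0,\dots,v_3)$ on which $\theta$ vanishes. The representations with $M_i=k^{v_i}$ form an affine space $\mathcal A$, on which $GL(\mathbf v)=\prod GL(v_i)$ acts by change of basis. After clearing denominators, $\theta$ defines a character $\kappa=\prod\det_i^{\theta_i}$ of this group. We quote two results, valid in every characteristic ([8], Propositions 3.1 and 3.2).

- A point of $\mathcal A$ is GIT semistable for $\kappa$ if and only if it is $\theta$-semistable.
- The closures of two semistable orbits meet in the semistable locus if and only if the representations are S-equivalent.

Both follow from the Hilbert–Mumford criterion. A one-parameter subgroup along which $M$ has a limit defines a filtration of $M$. Its pairing with $\kappa$ is the sum of the values of $\theta$ on the terms, and the limit is the associated graded representation.

**Proposition 2.6.** *Let $\mathcal R\subset\mathcal A$ be an invariant closed subscheme. Its $\theta$-semistable points form an open subscheme $\mathcal R^{ss}$, which has a projective categorical quotient by $GL(\mathbf v)$. The points of the quotient are the S-equivalence classes of points of $\mathcal R^{ss}$.*

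**Proof.** By geometric reductivity, every semi-invariant on $\mathcal R$ has a power which extends to a semi-invariant on $\mathcal A$. So $\mathcal R^{ss}$ is the GIT semistable locus of $\mathcal R$. By GIT ([12], Chapter 1 and its appendix), it has the good quotient
$$\operatorname{Proj}\bigoplus_{j\ge0}k[\mathcal R]^{GL(\mathbf v),\,\kappa^j}.$$
This quotient is categorical, and it identifies two orbits exactly when their closures meet in $\mathcal R^{ss}$. As $\mathcal R$ is closed, that relation is S-equivalence.

The quotient is projective over $\operatorname{Spec}k[\mathcal R]^{GL(\mathbf v)}$. The element $(1,t,t^2,t^3)$ of $GL(\mathbf v)$ acts on $\mathcal A$ as the scalar $t$, so all invariant functions on $\mathcal R$ are constant. ∎

## 3. Construction of the Moduli Space

We define a weight $\theta$ and a closed subscheme $\mathcal R\subset\mathcal A$, and show that the orbits in $\mathcal R^{ss}$ are the isomorphism classes of $\alpha$-semistable pairs (Theorem 3.3). We then check that this correspondence respects S-equivalence (Proposition 3.4) and families (Proposition 3.5). Theorem 1 will follow from Proposition 2.6.

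Fix $(r,d,l)$ and $\alpha>0$. Let $P(j)=r\chi(\mathcal O_X(j))+d$, and let $m$ be the coefficient of $j$ in $P$. We may assume that $P$ has integer coefficients, $m>0$ and $l\ge0$. Otherwise there is no non-zero pair of this type, and the moduli space is empty or a point.

**3.1.** Choose any $n\ge2$ such that
$$P(n-1)>gm.$$
Put
$$\mathbf v=\bigl(l,\,P(n),\,P(n+2),\,P(n+3)\bigr),\qquad \nu=\frac{P(n)+\alpha l}{m},$$
$$\theta(M)=\nu\,\rho(M)-\dim M_1-\alpha\dim M_0.$$
Then $\theta$ vanishes on $\mathbf v$, and $\nu>g+1$.

Call a non-zero pair *admissible* if it is $\alpha$-semistable of $\alpha$-slope $(d+\alpha l)/r$. The $\alpha$-semistable pairs of type $(r,d,l)$ are admissible, as are the non-zero terms and the factors of their Jordan–Hölder filtrations.

An admissible pair $(E,\Lambda)$ has $\nu_n=\nu$ and $\nu_{n-1}=\nu-1>g$. By Corollary 2.3 and 2.1(b), $H^1(E(j))=0$ for all $j\ge n-1$. So Corollary 2.5 applies to it, and $\theta(\Phi(E,\Lambda))=0$. If its type is $(r,d,l)$, then $\Phi(E,\Lambda)$ has dimension vector $\mathbf v$.

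**3.2.** For $M\in\mathcal A$, applying $f_*$ to (1) gives a presentation
$$B'\xrightarrow{\ \delta_M\ }B\longrightarrow f_*\Psi(M)\longrightarrow0.$$
Here $B'$ and $B$ are fixed vector bundles on $\mathbf P^1$, and $\delta_M$ is an affine-linear function of $M$. Put $s=\operatorname{rank}B-m+1$. We define $\mathcal R$ to be the scheme of zeros of the equivariant morphism
$$\mathcal A\to\operatorname{Hom}_{\mathbf P^1}\bigl(\textstyle\bigwedge^sB',\bigwedge^sB\bigr),\qquad M\mapsto\bigwedge^s\delta_M.$$
It is closed and invariant, and its points are the $M\in\mathcal A$ with
$$\operatorname{mult}\Psi(M)\ge m.$$

**3.3.** We can now compare the two notions of stability.

**Theorem 3.3.**

*(i) If $(E,\Lambda)$ is admissible, then $\Phi(E,\Lambda)$ is $\theta$-semistable, and it is $\theta$-stable if the pair is $\alpha$-stable. If the type is $(r,d,l)$, it defines an orbit in $\mathcal R^{ss}$.*

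*(ii) Every $M\in\mathcal R^{ss}$ is isomorphic to $\Phi(F,\Pi)$ for an $\alpha$-semistable pair $(F,\Pi)$ of type $(r,d,l)$.*

**Proof of (i).** Let $N\subset\Phi(E,\Lambda)$ be a subrepresentation, and let $F\subset E$ be generated by $N_1$. By Lemma 2.5(i), $(F,N_0)$ is a subpair. By Corollary 2.3 and Lemma 2.5(i),
$$\dim N_1+\alpha\dim N_0\ \le\ h^0(F(n))+\alpha\dim N_0\ \le\ \nu\operatorname{mult}F\ \le\ \nu\rho(N).$$
Thus $\theta(N)\ge0$.

Suppose that $N\ne0$ and $\theta(N)=0$, so that equality holds throughout. Then $N_1=H^0(F(n))$. Also $H^1(F(n))=0$ by Corollary 2.3, and $F\ne0$ by Lemma 2.5(iii). Hence $\nu_n(F,N_0)=\nu$. If $(E,\Lambda)$ is $\alpha$-stable, this forces $(F,N_0)=(E,\Lambda)$, and then $N=\Phi(E,\Lambda)$ by 2.1(b).

The last assertion holds because $\Psi\Phi(E,\Lambda)\cong E$ has multiplicity $m$. ∎

**Proof of (ii).** Let $E$ be $\Psi(M)$ modulo its torsion, so that $\operatorname{mult}E\ge m$. Let $N$ be the image of $M$ in $\Phi(E)$, and let $F\subset E$ be generated by $N_1$. We claim that
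$$\operatorname{mult}F=\operatorname{mult}E\qquad\text{and}\qquad H^1(F(n))=0.$$

If the first statement fails, put $F'=F$. If only the second fails, take $F'\subset F$ from Lemma 2.3, with $j=n$. In either case, let $E''$ be $E/F'$ modulo its torsion, and let $N''$ be the image of $M$ in $\Phi(E'')$. Since $E''$ is a non-zero quotient of $\Psi(M)$, we have $N''\ne0$, so $\rho(N'')\ge1$ by Lemma 2.5(iii). Since $N_0\subset H^0(F)=H^0(F')$, we have $N''_0=0$. Since $N_1\subset H^0(F(n))$, we have
$$\dim N''_1\le h^0(F(n))-h^0(F'(n))\le g.$$
Hence $\theta(N'')\ge\nu-g>0$, which is impossible for a quotient of $M$. This proves the claim.

As $N$ is also a quotient of $M$, we have $\theta(N)\le0$. With the claim and Lemma 2.5(i), this gives
$$\nu m\ \le\ \nu\operatorname{mult}F\ \le\ \nu\rho(N)\ \le\ \dim N_1+\alpha\dim N_0\ \le\ P(n)+\alpha l\ =\ \nu m.$$
So $\operatorname{mult}F=\rho(N)=m$. Because $\alpha>0$, we also get $\dim N_0=l$ and $\dim N_1=P(n)$.

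Now Lemma 2.5(ii) applies. Using $H^1(F(n))=0$, we obtain
$$P(n+2)=\dim N_1+2m\ \le\ h^0(F(n))+2m=h^0(F(n+2))\ \le\ \dim N_2\ \le\ P(n+2).$$
Therefore $F$ has Hilbert polynomial $P$, and $N_1=H^0(F(n))$ and $N_2=H^0(F(n+2))$. By Lemma 2.5(ii) and 2.1(b), also $N_3=xN_2+yN_2=H^0(F(n+3))$. Thus $N=\Phi(F,\Pi)$ with $\Pi=N_0$, and the pair $(F,\Pi)$ has type $(r,d,l)$. In particular $N$ has dimension vector $\mathbf v$, so the surjection $M\to N$ is an isomorphism.

Finally, let $(F_1,\Pi_1)$ be a subpair of $(F,\Pi)$. Then $\Phi(F_1,\Pi_1)$ is a subrepresentation of $N\cong M$. By semistability of $M$ and 2.1(a),
$$\chi(F_1(n))+\alpha\dim\Pi_1\ \le\ h^0(F_1(n))+\alpha\dim\Pi_1\ \le\ \nu\rho\bigl(\Phi(F_1,\Pi_1)\bigr)\ \le\ \nu\operatorname{mult}F_1.$$
So $(F,\Pi)$ is $\alpha$-semistable. ∎

**3.4.** Define $q:\mathcal R^{ss}\to G_\alpha(r,d,l)$ to be the quotient given by Proposition 2.6. Its target is a projective scheme.

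**Proposition 3.4.** *The functor $\Phi$ induces a bijection from S-equivalence classes of $\alpha$-semistable pairs of type $(r,d,l)$ to points of $G_\alpha(r,d,l)$.*

**Proof.** By the vanishing of $H^1$ in Section 3.1, $\Phi$ preserves short exact sequences of admissible pairs. By Theorem 3.3(i), it therefore takes a Jordan–Hölder filtration of $(E,\Lambda)$ to a composition series of $\Phi(E,\Lambda)$. By Corollary 2.5, two admissible pairs are isomorphic exactly when their images under $\Phi$ are. So the factors of $(E,\Lambda)$ and those of $\Phi(E,\Lambda)$ determine each other. The result now follows from Theorem 3.3 and Proposition 2.6. ∎

**3.5.** It remains to treat families. A family $M_T$ of representations over $T$ consists of four vector bundles and a bundle map for each arrow. Formula (1) defines a sheaf $\Psi(M_T)$ on $X\times T$, compatibly with base change.

Conversely, a family $(E_T,\Lambda_T)$ of $\alpha$-semistable pairs of type $(r,d,l)$ gives
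$$\Phi(E_T,\Lambda_T)=\bigl(\Lambda_T,\ \pi_*E_T(n),\ \pi_*E_T(n+2),\ \pi_*E_T(n+3)\bigr).$$
Since $H^1$ vanishes on the fibres in these twists, the direct images are vector bundles and commute with base change ([6], III.12.11). The two natural maps of Section 2.4 are defined in families by the same formulae. We still write $f$ for $f\times\mathrm{id}_T$. It is finite, so $f_*$ is exact and commutes with base change.

We need one standard fact about minors (compare [5], Section 20.2).

$(*)$ *Let $\delta$ be a map of vector bundles on a scheme, with target of rank $s-1+m$. Suppose that every fibre of its cokernel has dimension $m$. Then the cokernel is locally free if and only if $\bigwedge^s\delta=0$.*

Indeed, locally $\delta$ is the direct sum of an identity matrix of size $s-1$ and a matrix $\delta'$ with $m$ rows. Both conditions say that $\delta'=0$.

Let $\mathcal M$ be the tautological family of representations on $\mathcal R^{ss}$. Put $\mathcal E=\Psi(\mathcal M)$, with its natural map $\pi^*\mathcal M_0\to\mathcal E$.

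**Proposition 3.5.**

*(i) $(\mathcal E,\mathcal M_0)$ is a family of $\alpha$-semistable pairs of type $(r,d,l)$, and $\mathcal M\cong\Phi(\mathcal E,\mathcal M_0)$.*

*(ii) Let $(E_T,\Lambda_T)$ be any family of such pairs, and suppose that the four bundles of $\Phi(E_T,\Lambda_T)$ are trivialised. Then the resulting morphism $T\to\mathcal A$ factors through $\mathcal R^{ss}$, and $(E_T,\Lambda_T)$ is isomorphic to the pull-back of $(\mathcal E,\mathcal M_0)$.*

**Proof of (i).** By Theorem 3.3(ii) and Corollary 2.5, the fibre of $(\mathcal E,\mathcal M_0)$ at a point $M$ is an $\alpha$-semistable pair of type $(r,d,l)$, and the natural map $M\to\Phi(\Psi(M),M_0)$ is an isomorphism. In particular, every fibre of $f_*\mathcal E$ on $\mathbf P^1\times\mathcal R^{ss}$ has dimension $m$. By $(*)$ and the equations of $\mathcal R$, the sheaf $f_*\mathcal E$ is locally free. Hence $\mathcal E$ is flat over $\mathcal R^{ss}$. The natural map $\mathcal M\to\Phi(\mathcal E,\mathcal M_0)$ is now a map of vector bundles which is bijective on fibres, so it is an isomorphism. ∎

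**Proof of (ii).** Put $M_T=\Phi(E_T,\Lambda_T)$. By Corollary 2.5, the map $\Psi(M_T)\to E_T$ is an isomorphism on each fibre, so it is surjective. As $E_T$ is flat over $T$, its kernel restricts to zero on each fibre, and is therefore zero. Thus $\Psi(M_T)\cong E_T$, compatibly with the maps from $\pi^*\Lambda_T$.

The sheaf $f_*E_T$ is flat over $T$ and locally free of rank $m$ on each $\mathbf P^1\times\{t\}$, so it is locally free of rank $m$. By $(*)$, the equations of $\mathcal R$ vanish on the scheme $T$. So $T\to\mathcal A$ factors through $\mathcal R$, and by Theorem 3.3(i) through $\mathcal R^{ss}$. The pull-back of $(\mathcal E,\mathcal M_0)$ is $(\Psi(M_T),\Lambda_T)$, which is the given family. ∎

Now take any family of $\alpha$-semistable pairs of type $(r,d,l)$ over a scheme $T$. Part (ii) gives morphisms to $\mathcal R^{ss}$ on an open cover of $T$. On overlaps they differ by the action of $GL(\mathbf v)$, so their composites with $q$ glue to a morphism $T\to G_\alpha(r,d,l)$. This morphism is compatible with base change, and is unaffected by tensoring the family with an invertible sheaf from $T$. We obtain a natural transformation from the moduli functor to $\operatorname{Hom}(-,G_\alpha(r,d,l))$. By part (i), it sends $(\mathcal E,\mathcal M_0)$ to $q$.

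Let $\tau$ be a natural transformation from the moduli functor to $\operatorname{Hom}(-,Y)$, for some scheme $Y$. The family $(\mathcal E,\mathcal M_0)$ is $GL(\mathbf v)$-equivariant, so $\tau$ sends it to an invariant morphism $\mathcal R^{ss}\to Y$. By part (ii), this morphism determines $\tau$. It factors uniquely through the categorical quotient $q$, so $\tau$ factors uniquely through $G_\alpha(r,d,l)$.

Hence the projective scheme $G_\alpha(r,d,l)$ is a coarse moduli space. Together with Proposition 3.4, this proves Theorem 1. ∎

## References

1. J. Alper, P. Belmans, D. Bragg, J. Liang & T. Tajakka, Projectivity of the moduli space of vector bundles on a curve, arXiv:2206.06195.

2. J. Alper, D. Halpern-Leistner & J. Heinloth, Existence of moduli spaces for algebraic stacks, Invent. Math. 234 (2023) 949–1038.

3. L. Álvarez-Cónsul & A. King, A functorial construction of moduli of sheaves, Invent. Math. 168 (2007) 613–666.

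4. K. Behrend, I. Ciocan-Fontanine, J. Hwang & M. Rose, The derived moduli space of stable sheaves, arXiv:1004.1884.

5. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

6. R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

7. M. He, Espaces de modules de systèmes cohérents, Internat. J. Math. 9 (1998) 545–598.

8. A.D. King, Moduli of representations of finite dimensional algebras, Quart. J. Math. Oxford (2) 45 (1994) 515–530.

9. A.D. King & P.E. Newstead, Moduli of Brill–Noether pairs on algebraic curves, Internat. J. Math. 6 (1995) 733–748; alg-geom/9408005.

10. J. Le Potier, Systèmes cohérents et structures de niveau, Astérisque 214 (1993).

11. M. Maslovarić & H. Seppänen, Multi-Gieseker semistability and moduli of quiver sheaves, arXiv:1710.00371.

12. D. Mumford, J. Fogarty & F. Kirwan, *Geometric Invariant Theory*, 3rd edition, Springer, 1994.

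13. N. Raghavendra & P.A. Vishwanath, Moduli of pairs and generalized theta divisors, Tôhoku Math. J. 46 (1994) 321–340.

14. A. Schmitt, A general notion of coherent systems, Rev. Mat. Iberoam. 38 (2022) 1783–1826.

15. C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, Publ. Math. IHÉS 79 (1994) 47–129.
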